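\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{On convex bodies with mirror symmetric central sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all origin-symmetric convex bodies $K\subset\R^n$ whose $k$-dimensional central sections, for a fixed $4\leq k<n$, admit an affine reflection. Either $K$ is a body of affine revolution about a $(k-1)$-dimensional axis, or its norm is a function of two quadratic forms. Nothing is assumed about the regularity of $K$ or the position of the mirrors. We also prove that all $k$-dimensional subspaces of a real Banach space of dimension greater than $k$ have $1$-unconditional bases if and only if the space embeds isometrically into an absolute sum of two Hilbert spaces.
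\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The isometric conjecture of S.~Banach, whose proof was recently completed by X.~Lu and K.~Yang \cite{LY}, leads to a wider problem: what do the symmetries of the central sections of a convex body say about the body itself? G.~Bor, L.~Hern\'andez-Lamoneda, V.~Jim\'enez de Santiago and L.~Montejano \cite[Remark~2.9]{BHJM} asked whether a body whose hyperplane sections through the origin are bodies of affine revolution must be one too. B.~Zawalski \cite{Z} confirmed this for origin-symmetric star-convex bodies of class $C^3$ in dimension at least $4$.

A body of revolution has a continuum of mirrors. The conjecture of K.~Bezdek (cf. \cite{ABM}) asks for only one mirror in each section, but it concerns all sections of the body, and L.~Montejano \cite{M} showed that the sections through one point do not suffice for its conclusion. Taking the weaker hypothesis from each of the two problems, we arrive at the following:

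\begin{question}\label{qn}
Which origin-symmetric convex bodies $K\subset\R^n$ have the property that every $k$-dimensional section through the origin admits an affine reflection?
\end{question}

\noindent The closest earlier result is due to M.~A.~Alfonseca and B.~Zawalski \cite{AZ}, who obtain a body of affine revolution when $k=n-1$ and all the mirrors are parallel to one fixed hyperplane. (They use reflections in lines, which for symmetric sections differ from ours only by a sign.) For orthogonal reflections, strictly convex symmetric bodies with mirror symmetric sections through a point other than the center are studied in \cite{ACJM}.

There are two reasons why a body may have the property in Question~\ref{qn}. It may be a body of affine $(k-1)$-revolution (cf. Definition~\ref{def:rev}). Or its norm may be a function of two quadratic forms, one of them positive definite, since two such forms can be diagonalized simultaneously on every subspace. We call a body of the second kind a \emph{pencil body}. A pencil body is determined by an arbitrary unconditional planar profile together with the two forms, and its symmetry group is in general finite. We will prove that there is no third reason:

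\begin{theorem}\label{thm:mirror}
Let $K\subset\R^n$ be an origin-symmetric convex body and let $4\leq k<n$. Every $k$-dimensional section of $K$ through the origin admits an affine reflection if and only if $K$ is a pencil body or a body of affine $(k-1)$-revolution.
\end{theorem}

This follows from an extension theorem which makes no assumption on the sections. It says that only a pencil body can have, in all its hyperplane sections, reflections that do not come from its own rotational symmetry.

\begin{theorem}\label{thm:ext}
Let $K\subset\R^n$, $n\geq 5$, be an origin-symmetric convex body which is not a pencil body. Let $R_1,\dots,R_s$, $s\geq 0$, be its maximal subspaces of revolution. Then there is a non-empty open set of linear hyperplanes $E$ such that $K\cap E$ is not a pencil body and every reflection of $K\cap E$ is the restriction of a reflection of $K$ along a vector of $R_1\cup\dots\cup R_s$.
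\end{theorem}

A well-known problem, usually attributed to W.~B.~Johnson, asks whether a Banach space all of whose subspaces have unconditional bases is isomorphic to a Hilbert space. Theorem~\ref{thm:ext} settles its isometric counterpart. Recall that an \emph{absolute sum} $H_1\oplus_\psi H_2$ carries the norm $\psi(\|x_1\|,\|x_2\|)$, where $\psi$ is a norm on $\R^2$ invariant under changes of signs.

\begin{theorem}\label{thm:banach}
Let $X$ be a real Banach space and let $k$ be an integer with $4\leq k<\dim X\leq\infty$.
\begin{enumerate}
\item Every $k$-dimensional subspace of $X$ has a $1$-unconditional basis if and only if $X$ is isometric to a subspace of an absolute sum of two Hilbert spaces.
\item If every $k$-dimensional subspace of $X$ admits an isometric reflection, then $X$ is $\sqrt k$-isomorphic to a Hilbert space.
\end{enumerate}
\end{theorem}

The argument has a local and a global part. In the local part we tilt a hyperplane and differentiate the symmetry condition. The idea of extracting polynomial tangent vector fields from such a computation is taken from S.~Ivanov, D.~Mamaev and A.~Nordskova \cite{IMN}. Here it shows that either the section is a pencil body, or its reflection extends to $K$ to first order. The difficulty is that a convex body may be glued from many pieces with different symmetries. We overcome it with Lemma~\ref{lem:detect}: every norm has hyperplanes such that a polynomial vector field tangent to the level sets near one of them is tangent everywhere. Special pencil bodies have appeared before, in the work of C.~M.~Petty and J.~R.~McKinney \cite{PM} on a different problem.

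Some lower bound on $k$ is necessary. A positive binary quartic is a product of two positive quadratic forms, so every $2$-dimensional subspace of $\ell_4$ has a $1$-unconditional basis. Hence Theorems~\ref{thm:mirror} and~\ref{thm:banach} fail for $k=2$. We do not decide the case $k=3$ (cf. Remark~\ref{rem:three}), and we do not treat bodies without a center of symmetry.

\section{Definitions and basic concepts}

We write $V=\R^n$ and denote by $N$ the norm with unit ball $K$. All subspaces and hyperplanes are linear. The space of hyperplanes carries its usual metric and measure. For a norm $f$ on a finite-dimensional space $W$, we denote by $\Aut(f)$ the compact group of its linear isometries. Every affine symmetry of the unit ball fixes the origin and thus belongs to $\Aut(f)$.

\begin{definition}
A \emph{reflection} along a vector $v\neq 0$ is a map $x\mapsto x-2y(x)v$, where $y$ is a linear functional with $y(v)=1$. We call $v$ a \emph{root} of $f$ if some reflection along $v$ preserves $f$. A root of a subspace $E\subseteq V$ is a root of $N|_E$.
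\end{definition}

\begin{remark}\label{rem:unique}
The root determines the reflection, because $-y(x)$ is the only center of symmetry of the function $t\mapsto f(x+tv)$. Moreover, a root of $W$ is a root of every subspace containing it.
\end{remark}

\begin{definition}\label{def:rev}
A \emph{subspace of revolution} is a subspace $R$ of dimension at least $2$ all of whose non-zero vectors are roots. Equivalently, $\mathrm O(R)\subseteq\Aut(f)$ with respect to an $\Aut(f)$-invariant inner product. As in \cite{Z}, the unit ball is a \emph{body of affine $j$-revolution} if it has a subspace of revolution of codimension $j$.
\end{definition}

\begin{claim}\label{cl:orth}
Different maximal subspaces of revolution are orthogonal, so there are finitely many of them. Indeed, let $R$ be maximal and suppose that some root $v$ lies neither in $R$ nor in $R^\perp$. The reflection along $v$ maps $R$ to a different hyperplane of $R+\R v$. Since $\mathrm{SO}(m)$ is a maximal connected subgroup of $\mathrm{SO}(m+1)$ \cite[Lemma~4]{MS}, the space $R+\R v$ is a subspace of revolution, a contradiction. Hence every other subspace of revolution lies in $R$ or in $R^\perp$.\hfill$\square$
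\end{claim}

\begin{definition}
A norm $f$ is a \emph{pencil norm} if there is a $2$-dimensional space $\cP$ of quadratic forms, containing a positive definite one, such that $f(x)$ depends only on the values $Q(x)$, $Q\in\cP$. We call $\cP$ a \emph{pencil} of $f$, and the unit ball of $f$ a \emph{pencil body}. Euclidean norms are pencil norms.
\end{definition}

We will use three standard facts about convex functions. They are differentiable almost everywhere, and their gradients are locally of bounded variation \cite[Chapter~6]{EG}. Further, if $f_j\to f$, $x_j\to x$ and $f$ is differentiable at $x$, then any subgradients of $f_j$ at $x_j$ converge to $df(x)$ \cite[Theorem~24.5]{R}. We call a hyperplane $E$ \emph{regular} if $N$, as a function on $V$, is differentiable at almost every point of $E$. By Fubini's theorem, almost every hyperplane is regular.

\section{Pencil bodies}

\begin{claim}\label{cl:sum}
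Let $Q_1>0$ and $Q_2$ span a pencil of $f$. Choose a $Q_1$-orthonormal basis $e_1,\dots,e_d$ diagonalizing $Q_2$, with eigenvalues $a=\lambda_1\leq\dots\leq\lambda_d=b$. This basis is $1$-unconditional for $f$. The forms
$$A=\frac{bQ_1-Q_2}{b-a},\qquad B=\frac{Q_2-aQ_1}{b-a}$$
are non-negative, and each $Q_i$ takes the same value at $x$ and at $\sqrt{A(x)}\,e_1+\sqrt{B(x)}\,e_d$. Thus
\begin{equation}\label{eq:sum}
f(x)=\psi\bigl(\sqrt{A(x)},\sqrt{B(x)}\bigr),\qquad\psi(s,t)=f(se_1+te_d).
\end{equation}
It follows that, in dimension at least $2$, pencil norms are exactly the norms of finite-dimensional subspaces of absolute sums of two Hilbert spaces.\hfill$\square$
\end{claim}

Pencil norms can be recognized infinitesimally, and then the existence of a definite form comes for free:

\begin{lemma}\label{lem:crit}
A norm $f$ on a space of dimension at least $4$ is a pencil norm if and only if $df\wedge dQ_1\wedge dQ_2=0$ almost everywhere, for some linearly independent quadratic forms $Q_1,Q_2$. In particular, a norm which is a limit of pencil norms is a pencil norm.
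\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume that it holds, and put $\cP=\Span(Q_1,Q_2)$. The map $q=(Q_1,Q_2)$ is a submersion outside a proper algebraic set, and wherever it is a submersion, $f$ is locally constant on its fibers. The two forms have no common kernel vector, since $f$ would be constant along it. Hence some member of $\cP$ has rank at least $3$: if both $Q_i$ have rank at most $2$, then their kernels are complementary and $Q_1+Q_2$ has rank $4$. Therefore all but finitely many members, up to scale, have rank at least $3$.

For $x$ outside a proper algebraic set, we can thus choose a basis $Q,C$ of $\cP$ with
$$Q(x)=f(x)^2,\qquad C(x)=0,\qquad x\notin\ker C,\qquad\rank C\geq 3.$$
The cone $M=\{C=0\}\setminus\ker C$ is dense in $\{C=0\}$ and connected modulo $\pm 1$. At the points of $M$ where $Q\neq 0$, the map $q$ is a submersion, so by homogeneity $Q/f^2$ is locally constant on $M$ there. Hence the set where $Q=f^2$ is open and closed in $M$, and so $Q=f^2$ on the whole cone $\{C=0\}$.

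By Finsler's lemma \cite{F}, if $Q$ is positive at all non-zero points of $\{C=0\}$, then $Q+\mu C$ is positive definite for some $\mu$. So $\cP$ contains a definite form. We have also shown that $f$ is constant on the entire fiber of $q$ through $x$. Thus \eqref{eq:sum} holds on a dense set, and hence everywhere.

For the last assertion, pass to a subsequence along which the pencils converge in the Grassmannian, and use the convergence of gradients almost everywhere.
\end{proof}

\begin{lemma}\label{lem:unique}
A non-Euclidean pencil norm on a space of dimension at least $3$ has exactly one pencil.
\end{lemma}

\begin{proof}
Let $\cP=\Span(Q_1,Q_2)$ and $\cP'=\Span(Q_1',Q_2')$ be pencils of $f$, with $Q_1,Q_1'>0$. We use the notation of Claim~\ref{cl:sum} for $\cP$. Write $f^2=Q_1\Phi(Q_2/Q_1)$. By \eqref{eq:sum}, the positive function $\Phi$ is locally Lipschitz on $(a,b)$. For every point $t\in(a,b)$ of differentiability of $\Phi$ other than the eigenvalues, put
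$$C_t=Q_2-tQ_1,\qquad P_t=\Phi(t)Q_1+\Phi'(t)C_t.$$
The forms $P_t$ span $\cP$. Indeed, if they were all proportional to $\alpha Q_1+\beta Q_2$, then $(\alpha+\beta t)\Phi'=\beta\Phi$ almost everywhere, so $\Phi$ would be affine and $f$ would be Euclidean. It is therefore enough to prove that $P_t\in\cP'$.

On the cone $\{C_t=0\}$ we have $d(f^2)=dP_t$. Hence the $3$-form $\omega=dP_t\wedge dQ_1'\wedge dQ_2'$, whose coefficients are cubic, vanishes on this cone. Since $C_t$ is non-degenerate and indefinite, $\omega=C_t\,\omega_1$, where $\omega_1$ has linear coefficients.

We claim that $\omega(e_i)=0$ for every $i$. This is clear if $dQ_1'\wedge dQ_2'$ vanishes at $e_i$. Otherwise, the fiber of $(Q_1',Q_2')$ is smooth at $e_i$ and lies in a level set of $f$, so every subgradient of $f$ at $e_i$ is a combination of $dQ_1'$ and $dQ_2'$. By unconditionality, one of these subgradients is a non-zero multiple of the $i$-th coordinate functional. As $dP_t(e_i)$ is also a multiple of this functional, the claim follows.

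Since $C_t(e_i)\neq 0$, the linear coefficients of $\omega_1$ vanish on a basis, whence $\omega\equiv 0$. So near a generic point $P_t$ is a function of $Q_1',Q_2'$. By homogeneity, $P_t=cQ_1'$ on an open piece of a cone $\{C'=0\}$, where $C'\in\cP'$ is non-degenerate and indefinite. As $C'$ is irreducible, $P_t-cQ_1'$ is a multiple of $C'$.
\end{proof}

Uniqueness allows us to glue the pencils of nearby sections:

\begin{lemma}\label{lem:glue}
Let $n\geq 5$ and suppose that $N|_E$ is a pencil norm for all $E$ in a non-empty open set $\cU$. After shrinking $\cU$, the following holds. For every $E\in\cU$ there are a $2$-dimensional subspace $\Pi\subset E$ and a space $\cP$ of quadratic forms on $V$, with $\dim\cP\leq 2$, such that
$$dN(x)\in\{dQ(x):Q\in\cP\}$$
almost everywhere in a neighborhood of $E\setminus\Pi$ in $V$.
\end{lemma}

\begin{proof}
Shrink $\cU$ so that the norms $N|_E$ are either all Euclidean or all non-Euclidean. In the first case, let $\cP_E=\R\cdot N^2|_E$ and let $\Pi\subset E$ be any plane. In the second case, let $\cP_E$ be the pencil of $N|_E$ and let $\Pi\subset E$ be a plane on which the parallelogram law fails.

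Fix $E$ and $\Pi$, and consider only hyperplanes of $\cU$ that contain $\Pi$. For any such $E'$, restriction to $\Pi$ is injective on $\cP_{E'}$. For any two of them, $\cP_{E'}$ and $\cP_{E''}$ have the same restriction to $E'\cap E''$, by Lemma~\ref{lem:unique}. Thus every $q\in\cP_E|_\Pi$ has unique extensions $q_{E'}\in\cP_{E'}$, and they agree on pairwise intersections.

Choose three of our hyperplanes with independent normals and make them coordinate hyperplanes. Every quadratic monomial survives on at least one of them, so the three forms $q_{E'}$ come from a unique quadratic form $Q$ on $V$. A quadratic form is determined by its restrictions to three different hyperplanes. Hence $Q|_{E'}=q_{E'}$ for every $E'$ that meets the chosen three in different subspaces. Repeating the argument with these hyperplanes gives the same for every $E'$. Let $\cP$ consist of the forms $Q$ so obtained.

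The map $Q\mapsto dQ(x)|_\Pi$ is injective on $\cP$ for generic $x\in\Pi$, and hence for almost every $x\in V$. Take such a point $x$ near $E\setminus\Pi$, at which $N$ is differentiable. Since $n\geq 5$, it lies in two different hyperplanes $E',E''$ of our family. There are $Q',Q''\in\cP$ with $dN(x)=dQ'(x)$ on $E'$ and $dN(x)=dQ''(x)$ on $E''$. Restricting to $\Pi$ gives $Q'=Q''$, so $dN(x)=dQ'(x)$ on $E'+E''=V$.
\end{proof}

\section{Detecting hyperplanes}

\begin{definition}
A vector field $Z$ on $V$ with rational coefficients is \emph{tangent} on an open set if $dN(Z)=0$ almost everywhere on it. A hyperplane $E$ is \emph{detecting} if the following holds for every subspace $L\subset E$ of codimension at least $2$ in $E$: each rational vector field tangent on a neighborhood of $E\setminus L$ in $V$ is tangent on all of $V$.
\end{definition}

\begin{lemma}\label{lem:detect}
For every norm on $\R^n$, $n\geq 3$, there is a non-empty open set of hyperplanes almost all of which are detecting.
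\end{lemma}

The idea is a dimension count over the field of rational functions. Each place where some field ceases to be tangent lowers the dimension by at least one, and a hyperplane can be made to pass through $n-1$ such places. This is one short of $n$. We gain the missing unit by making the hyperplane cross a set where the dimension drops by two.

\begin{proof}
The fields tangent on a given open set form a subspace of $\mathbb K^n$, where $\mathbb K=\R(x_1,\dots,x_n)$. For $x\neq 0$, this subspace is the same for all sufficiently small neighborhoods of $x$. Denote it by $T_x$. We have $T_{x'}\supseteq T_x$ for $x'$ near $x$, and $\dim T_x\leq n-1$ because the radial field is nowhere tangent. The fields tangent on $V$ form the space $T=\bigcap_xT_x$.

Call a \emph{witness} for a subspace $S\subset\mathbb K^n$ a function $h\geq 0$ of bounded variation, with $\int h>0$ and compact essential support in $V\setminus\{0\}$, such that $T_x=S$ for all $x\in\supp h$. We first observe:
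\begin{itemize}
\item[$(*)$] If $Z$ is not tangent on an open set $O\subseteq V\setminus\{0\}$, then some subspace $S\not\ni Z$ has a witness supported in $O$.
\end{itemize}
Indeed, clear the denominators of $Z$. Among the points $x\in O$ with $Z\notin T_x$, choose one with $\dim T_x$ maximal. Then $T_{x'}=T_x$ at all nearby points with $Z\notin T_{x'}$. So we may take $h=\chi\,|dN(Z)|$, where $\chi$ is a smooth cut-off function around $x$.

The set $Y=\{x\neq 0:\dim T_x\leq n-2\}$ is closed in $V\setminus\{0\}$, and $T_x$ is locally constant outside $Y$. If $Y$ is empty, then $T_x=T$ for all $x$, and every hyperplane is detecting. Otherwise, choose a point of $Y$ where $\dim T_x$ is maximal. There is an open ball $O$ around it such that $T_x$ equals a fixed subspace $S_1$ for all $x\in Y\cap O$. Since $\dim S_1\leq n-2$, repeated use of $(*)$ yields subspaces $S_2,\dots,S_{n-1}$ with witnesses $h_2,\dots,h_{n-1}$ such that
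\begin{equation}\label{eq:cap}
S_1\cap S_2\cap\dots\cap S_{n-1}=T.
\end{equation}
(If $T$ is reached earlier, add arbitrary witnesses.) We will find hyperplanes meeting all these sets by means of the Blaschke--Petkantschin formula \cite[Theorem~7.2.1]{SW}: for measurable $\Psi\geq 0$,
\begin{equation}\label{eq:bp}
\int_{V^{n-1}}\Psi=c_n\int\Bigl(\int_{E^{n-1}}\Psi(p_1,\dots,p_{n-1})\,|p_1\wedge\dots\wedge p_{n-1}|\,dp\Bigr)\,dE.
\end{equation}

\emph{Case 1: $S_1$ has a witness $h_1$.} By \eqref{eq:bp}, the hyperplanes with $\int_Eh_i>0$ for all $1\leq i\leq n-1$ form a set of positive measure.

\emph{Case 2: $S_1$ has no witness.} Then $Y\cap O$ has empty interior. Moreover, $O\setminus Y$ is disconnected. Otherwise $T_x$ would equal a fixed space $S'$ of dimension $n-1$ on $O\setminus Y$, and $(*)$ applied to $Z\in S'\setminus S_1$ would give a witness supported in $Y\cap O$. Write $O\setminus Y=A\sqcup A'$ with $A,A'$ open and non-empty. Let $\mathcal S$ be the open set of hyperplanes meeting both $A$ and $A'$. If $E\in\mathcal S$ and $L$ has codimension at least $2$ in $E$, then $(E\cap O)\setminus L$ is connected, and so it meets $Y$.

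We claim that some hyperplane of $\mathcal S$ contains linearly independent points $p_i\in\supp h_i$, $2\leq i\leq n-1$. Since $A\cup A'$ is dense in $O$, the closures of $A$ and $A'$ share a point $z\in O$. The supports of the $h_i$ have positive measure. Hence there are two tuples $(p_i)$, spanning subspaces $F$ and $F'$, such that $F+\R z$ and $F'+\R z$ are different hyperplanes. Take a coordinate box around $z$ in $O$, in which the hyperplanes through $F$ and through $F'$ are the level sets of two coordinates $s$ and $s'$. Within this box, the set of points with $s\in s(A)$ and $s'\in s'(A')$ is open and non-empty, so it contains a point of $A\cup A'$. One of the two level sets through that point meets both $A$ and $A'$, which proves the claim.

Since $\mathcal S$ is open, \eqref{eq:bp} now shows that the hyperplanes $E\in\mathcal S$ with $\int_Eh_i>0$ for all $2\leq i\leq n-1$ form a set of positive measure.

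In either case, choose in the set of positive measure a hyperplane $E_0$ at which the functions $E\mapsto\int_Eh_i$ are approximately continuous and for which $|Dh_i|(E_0)=0$. Almost every hyperplane has these properties. View nearby hyperplanes as graphs over $E_0$, with the measure transported from $E_0$. Integrating along the lines normal to $E_0$, we obtain
$$\Bigl|\int_{E}h_i-\int_{E'}h_i\Bigr|\leq|Dh_i|\bigl(\{x:\dist(x,E_0)\leq\varepsilon\}\bigr)$$
for every $\varepsilon>0$ and almost all $E,E'$ sufficiently close to $E_0$. The right-hand side tends to $0$ with $\varepsilon$. Hence the integrals are positive for almost all $E$ in a neighborhood of $E_0$, which in Case~2 we take inside $\mathcal S$. For such $E$, the set $E\setminus L$ contains, for each $1\leq i\leq n-1$, a point with $T_x=S_i$. By \eqref{eq:cap}, $E$ is detecting.
\end{proof}

\section{Reflections of nearby sections}

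\begin{notation}
Given a hyperplane $E$ and a vector $e\notin E$, we parametrize the nearby hyperplanes by $\xi\in E^*$, putting
$$E_\xi=\{z+\xi(z)e:z\in E\},\qquad f_\xi(z)=N(z+\xi(z)e),\qquad f=f_0.$$
Thus $f_\xi$ is a norm on $E$ isometric to $N|_{E_\xi}$. We write $\|\cdot\|_1$ for the $L^1$-norm on a fixed sphere in $E$. The map $\xi\mapsto f_\xi$ is Lipschitz in this norm.
\end{notation}

\begin{lemma}\label{lem:stable}
Every non-empty open set of hyperplanes contains a non-empty open set $\cU$ with the following property. Let $E\in\cU$ and $e\notin E$. If $\xi$ is sufficiently small and $r$ is a reflection of $E$ sufficiently close to $\Aut(f)$, then there is a reflection $r'\in\Aut(f_\xi)$ with
$$|r'-r|\leq C\,\|f_\xi\circ r-f_\xi\|_1,$$
where $C$ does not depend on $\xi$ and $r$.
\end{lemma}

\begin{proof}
For small $\xi$, the group $\Aut(f_\xi)$ lies in a small neighborhood of $G=\Aut(f)$. By the theorem of Montgomery and Zippin \cite{MZ}, it is then conjugate to a subgroup of $G$ by a map close to the identity. In the given open set, choose a hyperplane for which the dimension of $G$, and then the number of its components, is minimal. Let $\cU$ be a small neighborhood of it. Then for every $E\in\cU$ and small $\xi$, the group $\Aut(f_\xi)$ is conjugate to $G$ itself, by a map tending to the identity as $\xi\to 0$. After this conjugation we may assume that $\Aut(f_\xi)=G$.

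Fix a linear complement $\mathfrak m$ of the Lie algebra of $G$ in $\mathfrak{gl}(E)$. Write $r=u\exp Y$ with $u\in G$ and $Y\in\mathfrak m$ small. We claim that
$$|Y|\leq C\,\|f_\xi\circ\exp Y-f_\xi\|_1=C\,\|f_\xi\circ r-f_\xi\|_1.$$
Otherwise there are $\xi_j\to 0$ and $Y_j\to 0$ such that $(f_{\xi_j}\circ\exp Y_j-f_{\xi_j})/|Y_j|\to 0$ in $L^1$ and $Y_j/|Y_j|\to Y_0\in\mathfrak m$. By the convergence of subgradients, $df(z)(Y_0z)=0$ almost everywhere. So $Y_0$ lies in the Lie algebra of $G$, a contradiction.

Since $r^2=1$, we have $u^2=\exp 2U$, where $U$ lies in the Lie algebra of $G$, commutes with $u$, and satisfies $|U|=O(|Y|)$. Then $r'=u\exp(-U)\in G$ is an involution with $|r'-r|=O(|Y|)$. Its trace is an integer close to that of $r$, so $r'$ is a reflection.
\end{proof}

In particular, the set of roots of $E$, viewed in the projective space of $V$, is a locally Lipschitz function of $E\in\cU$ in the Hausdorff metric. In the rest of this section we assume that $n\geq 5$, that $\cU$ is as in Lemma~\ref{lem:stable} and convex in one of the above charts, and that $N|_E$ \emph{is not a pencil norm for any} $E\in\cU$. The following lemma is where the two families of Theorem~\ref{thm:mirror} separate.

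\begin{lemma}\label{lem:first}
Let $E\in\cU$ be regular and let $v$ be a root of $E$. Then every nearby hyperplane $E'$ containing $v$ has a root at distance $o(\dist(E,E'))$ from $v$.
\end{lemma}

\begin{proof}
Let $r$ be the reflection of $E$ along $v$. Choose coordinates $z=(x,y)\in\R^{n-2}\times\R$ on $E$ in which $v=(0,1)$ and $r(x,y)=(x,-y)$. Put $g=\partial_eN|_E$, which is a bounded function, and let $g_-=(g-g\circ r)/2$ be its odd part. Write $f_y=\partial f/\partial y$. We will show that
\begin{equation}\label{eq:goal}
g_-=cf_y\quad\text{almost everywhere, for some constant }c.
\end{equation}
This suffices. Indeed, after replacing $e$ by $e-cv$, the function $g$ becomes $r$-invariant. By dominated convergence, $\|f_\xi-f-\xi g\|_1=o(|\xi|)$. So $\|f_\xi\circ r-f_\xi\|_1=o(|\xi|)$ whenever $\xi(v)=0$, and Lemma~\ref{lem:stable} applies.

To obtain \eqref{eq:goal}, it is enough to find linear forms $\ell\neq 0$ and $\ell'$ on $\R^{n-2}$ such that
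\begin{equation}\label{eq:lin}
\ell(x)\,g_-=\ell'(x)\,f_y\quad\text{almost everywhere}.
\end{equation}
For near the point $(0,1)$, convexity gives $f_y\geq(f(x,y)-f(x,0))/y\geq c_0>0$. Hence \eqref{eq:lin} implies $|\ell'|\leq C|\ell|$, so $\ell'=c\ell$ and \eqref{eq:goal} follows.

Fix $\xi$ with $\xi(v)=0$. By Lemma~\ref{lem:stable}, there are reflections $r_t=r+O(t)$ preserving $f_{t\xi}$. Along a sequence $t\to 0$ we have $r_t=r(1+2tY+o(t))$ for some $Y\in\mathfrak{gl}(E)$. Differentiating the identity $f_{t\xi}(r_tz)=f_{t\xi}(z)$ gives
$$\xi(z)\,g_-(z)=df(z)(Yz)\quad\text{almost everywhere}.$$
The left-hand side is odd under $r$. We may therefore replace $Y$ by $(Y-rYr)/2$, which has the form $(x,y)\mapsto(yb,\langle a,x\rangle)$. Letting $\xi$ run over the coordinates of $x$, we obtain square matrices $A,B$ such that
\begin{equation}\label{eq:first}
g_-\,x=f_y\,Ax+y\,B\nabla_xf.
\end{equation}
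If $B$ is singular, apply to \eqref{eq:first} a non-zero linear form vanishing on the image of $B$. This gives \eqref{eq:lin}.

If $B$ is invertible, then \eqref{eq:first} can be rewritten as
\begin{equation}\label{eq:pfaff}
y\,df=g_-\,\alpha+f_y\,\beta,\qquad\alpha=\langle B^{-1}x,dx\rangle,\qquad\beta=y\,dy-\langle B^{-1}Ax,dx\rangle.
\end{equation}
Here $d\alpha$ and $d\beta$ are constant $2$-forms on $\R^{n-2}$. Work on the set where $x\neq 0$ and $y\neq 0$. Any two smooth vector fields $X,X'$ in $\ker\alpha\cap\ker\beta$ annihilate the Lipschitz function $f$. So does their bracket, in the sense of distributions and hence almost everywhere. By \eqref{eq:pfaff}, this reads
$$g_-\,d\alpha(X,X')+f_y\,d\beta(X,X')=0.$$
The $x$-components of $X$ and $X'$ at a given point are arbitrary vectors annihilated by $\alpha$. Therefore
\begin{equation}\label{eq:three}
g_-\,d\alpha\wedge\alpha+f_y\,d\beta\wedge\alpha=0\quad\text{almost everywhere}.
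\end{equation}
Both $3$-forms have coefficients linear in $x$. Since $n-2\geq 3$ and $B$ is invertible, a constant $2$-form $\sigma$ on $\R^{n-2}$ with $\sigma\wedge\alpha\equiv 0$ must vanish. So if $d\alpha\neq 0$, one of the coefficients of \eqref{eq:three} gives \eqref{eq:lin}.

Finally, if $d\alpha=0$, then \eqref{eq:three} gives $d\beta=0$. In this case $\alpha$ and $\beta$ are the differentials of two linearly independent quadratic forms. By \eqref{eq:pfaff} and Lemma~\ref{lem:crit}, $f$ is a pencil norm, which we have excluded.
\end{proof}

Now we integrate this infinitesimal statement.

\begin{lemma}\label{lem:persist}
Let $v$ be a root of some hyperplane of $\cU$. Then there is a reflection $r_v$ of $V$ along $v$ which preserves $N$ on every hyperplane of $\cU$ containing $v$.
\end{lemma}

\begin{proof}
Let $E\in\cU$ have the root $v$. In a chart centered at $E$, let $\delta(\xi)$ be the projective distance from $v$ to the set of roots of $E_\xi$. This function is Lipschitz near $0$, and $\delta(0)=0$. Fix a unit vector $\eta\in E^*$ with $\eta(v)=0$.

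For almost every small $\xi$, the hyperplane $E_\xi$ is regular and $\delta$ is differentiable at $\xi$. Let $v'=z'+\xi(z')e$ be a root of $E_\xi$ nearest to $v$. There is $\eta'\in E^*$ with $\eta'(z')=0$ and $|\eta'-\eta|\leq C\delta(\xi)$. All the hyperplanes $E_{\xi+t\eta'}$ contain $v'$, so Lemma~\ref{lem:first} gives $\delta(\xi+t\eta')\leq\delta(\xi)+o(t)$ for both signs of $t$. Thus $\partial_{\eta'}\delta(\xi)=0$, and
$$|\partial_\eta\delta|\leq C'\delta\quad\text{almost everywhere near }0.$$
Gronwall's inequality gives $\delta(\xi+t\eta)\leq\exp(C'|t|)\,\delta(\xi)$ on almost every line parallel to $\eta$, and by continuity on all of them. In particular $\delta(t\eta)=0$ for small $t$, uniformly in $\eta$.

Hence, among the hyperplanes of $\cU$ containing $v$, those having $v$ as a root form an open set. This set is also closed, so by the convexity of $\cU$ it contains all of them. By Remark~\ref{rem:unique}, the functionals $y$ defining the corresponding reflections agree on intersections. Take two of these hyperplanes, $E_1$ and $E_2$, and extend their functionals to a single linear functional on $V$. Any third hyperplane not containing $E_1\cap E_2$ is spanned by its intersections with $E_1$ and $E_2$, so the extension agrees with $y$ on it. The remaining hyperplanes follow by continuity.
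\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $\cU$ be the open set given by Lemma~\ref{lem:detect}. Suppose that $N|_E$ is a pencil norm for every $E\in\cU$. Apply Lemma~\ref{lem:glue} with a detecting hyperplane $E$. The rational vector fields annihilated by all $dQ$, $Q\in\cP$, are tangent near $E\setminus\Pi$. Since $\Pi$ has codimension $n-3\geq 2$ in $E$, they are tangent everywhere. So $dN\in\{dQ:Q\in\cP\}$ almost everywhere on $V$. By Lemma~\ref{lem:crit}, $N$ is a pencil norm, contrary to the assumption.

By the last assertion of Lemma~\ref{lem:crit}, we may therefore shrink $\cU$ so that none of the norms $N|_E$, $E\in\cU$, is a pencil norm. We shrink it further so that Lemmas~\ref{lem:stable} and~\ref{lem:persist} apply.

Let $E\in\cU$ be detecting and let $v$ be a root of $E$. Choose hyperplanes $E_j\to E$ not containing $v$. They have roots $v_j\to v$, none of which is proportional to $v$. Consider the reflections $r_{v_j}$ and $r_v$ given by Lemma~\ref{lem:persist}. Each $r_{v_j}$ is an isometry on two hyperplanes, which we can choose to converge to two different hyperplanes of $\cU$ through $v$. So the sequence $r_{v_j}$ is bounded, and by Remark~\ref{rem:unique} it converges to $r_v$. Thus the maps $T_j=r_{v_j}r_v$ tend to the identity without being equal to it. Passing to a subsequence, we have
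$$\frac{T_j-1}{|T_j-1|}\to Z\neq 0,\qquad\Span(v,v_j)\to P,$$
where the plane $P$ contains $v$ and the image of $Z$.

Let $z\in E\setminus\R v$. For $x$ near $z$ and large $j$, each of the pairs $(x,v)$ and $(r_vx,v_j)$ lies in a hyperplane of $\cU$. Hence $N(T_jx)=N(r_vx)=N(x)$. In the limit, $dN(x)(Zx)=0$ wherever $N$ is differentiable near $z$. So the linear field $Z$ is tangent near $E\setminus\R v$. Since $E$ is detecting, $Z$ is tangent everywhere, which means that $\exp tZ\in\Aut(N)$ for all $t$.

With respect to an invariant inner product, $Z$ is skew-symmetric and non-zero, with image in $P$. Hence it generates $\mathrm{SO}(P)$. This group has the same orbits as $\mathrm O(P)$, so $P$ is a subspace of revolution and $v\in R_1\cup\dots\cup R_s$.

Detecting hyperplanes are dense in $\cU$, and the set of roots varies continuously. So the same conclusion holds for every root $v$ of every $E\in\cU$. By Remark~\ref{rem:unique}, the reflection of $K$ along $v$ restricts to the given reflection of $K\cap E$.
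\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
Every central section of a pencil body admits a reflection by Claim~\ref{cl:sum}. A subspace of revolution of codimension $k-1$ meets every $k$-dimensional subspace in a root. This proves sufficiency.

For necessity, we show by induction on $j=k,\dots,n$ that every $j$-dimensional subspace either has a pencil norm, or contains a subspace of dimension $j-k+1$ whose non-zero vectors are its roots. For $j=k$ this is the hypothesis. Let $W$ have dimension $j+1\geq 5$ and suppose that $N|_W$ is not a pencil norm. Apply Theorem~\ref{thm:ext} to $W$, and choose in the resulting open set a hyperplane $E$ containing none of the subspaces $R_i$. As $N|_E$ is not a pencil norm, $E$ has a subspace $R$ of roots of dimension $j-k+1$. This subspace lies in $R_1\cup\dots\cup R_s$, and hence in a single $R_i$. Since $R_i\not\subseteq E$, we get $\dim R_i\geq j-k+2$. The case $j=n$ is the theorem.
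\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:banach}]
(1) Sufficiency follows from Claim~\ref{cl:sum}. Conversely, suppose that for some $j\geq k$ all $j$-dimensional subspaces have $1$-unconditional bases. Let $W$ have dimension $j+1$, and suppose that its norm is not a pencil norm. Choose $E\subset W$ as in the previous proof. A $1$-unconditional basis of $E$ consists of roots, so $E$ is spanned by the subspaces $R_i\cap E$. Together with Claim~\ref{cl:orth}, this gives
$$j\leq\sum_{i=1}^s(\dim R_i-1)\leq j+1-s.$$
Hence $s=1$ and $R_1=W$. So $W$ is Euclidean, a contradiction. By induction and Claim~\ref{cl:sum}, every finite-dimensional subspace $W\subseteq X$ of dimension greater than $k$ has a pencil norm.

By \eqref{eq:sum}, on each such $W$ we have $\|x\|=\psi_W(\sqrt{A_W(x)},\sqrt{B_W(x)})$. Normalize so that $\psi_W(1,0)=\psi_W(0,1)=1$. Then the norms $\psi_W$ lie in a compact family, and $0\leq A_W(x),B_W(x)\leq\|x\|^2$. Take limits along an ultrafilter refining the order filter of these subspaces. We obtain non-negative quadratic forms $A,B$ on $X$ and a norm $\psi$ with $\|x\|=\psi(\sqrt{A(x)},\sqrt{B(x)})$. This is the required embedding.

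(2) By Theorem~\ref{thm:mirror}, every finite-dimensional $W\subseteq X$ of dimension greater than $k$ is of one of two types. If its norm has the form \eqref{eq:sum}, we apply John's theorem to $\psi$, whose John ellipse is invariant under changes of signs. Otherwise $W=R\oplus R^\perp$, where $R$ is a subspace of revolution and $\dim R^\perp=k-1$. For a fixed Euclidean unit vector $v\in R$ we then have
$$\|x+x'\|=\bigl\|\,|x|v+x'\bigr\|,\qquad x\in R,\ x'\in R^\perp.$$
We apply John's theorem to the $k$-dimensional space $\R v\oplus R^\perp$, whose John ellipsoid is invariant under the reflection along $v$. In both cases we get a quadratic form $Q_W$ on $W$ with $Q_W\leq\|\cdot\|^2\leq kQ_W$. The limit along an ultrafilter is such a form on $X$.
\end{proof}

\begin{remark}
For convex bodies and $n\geq 5$, the theorem of \cite{Z} follows as well, without the smoothness assumption. A symmetric body of affine revolution is a pencil body whose pencil contains a form of rank one. So if all hyperplane sections of $K$ are of this kind, then $K$ is a pencil body by Theorem~\ref{thm:ext}. If $K$ is not an ellipsoid, choose a non-Euclidean hyperplane $E$ that does not contain the kernel of any singular member of the pencil. By Lemma~\ref{lem:unique}, some member $C$ has rank one on $E$. Then $\rank C\leq 3<n$, so $V=E+\ker C$ and $\rank C=1$. Hence $K$ is a body of affine revolution.
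\end{remark}

\begin{remark}\label{rem:three}
For $3$-dimensional sections the argument breaks down in two essential places. The gluing in Lemma~\ref{lem:glue} would require uniqueness of the pencil on planes, which fails. Moreover, equation \eqref{eq:three} becomes vacuous, because there are no non-zero $3$-forms on $\R^2$. A proof for $k=3$ along these lines would presumably have to use the second variation of the sections.
\end{remark}

\end{document}
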